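\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb R}
\def\pa{\partial}
\def\HH{\mathcal H}
\def\Sch{\mathfrak S}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf\LARGE Sharp non-controllability and criteria for exact synchronization
of wave equations with coupled Robin boundary controls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study $N$ coupled wave equations with coupled Robin boundary controls in
$L^2$. Li, Lu and Rao proved that on a parallelepiped, fewer than $N$ controls
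cannot give exact controllability in $H^1\times L^2$. We prove this on every
bounded Lipschitz domain, for arbitrary coupling matrices, and in
$H^s\times H^{s-1}$ for all $1\le s<2$. The bound $2$ is optimal on every
piecewise smooth domain. The proof counts singular values and needs no gain of
boundary regularity. It also shows that synchronization by $p$-groups with
$N-p$ controls forces both coupling matrices to be $C_p$-compatible. For an
arbitrary control matrix, we give an algebraic condition which is necessary and
sufficient for exact synchronization on generic smooth domains, and we show
that its necessity fails on balls.
\end{abstract}

{\bf Keywords}\quad Exact boundary controllability, synchronization by groups,
coupled Robin boundary controls, Lipschitz domain, singular values.

{\bf MR Subject Classification}\quad 93B05, 93C20, 35L53

\section{Introduction}

The theory of boundary synchronization developed by Li and Rao (\cite{Book})
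asks how many controls are needed to make prescribed groups of components of a
wave system coincide, and remain equal once the controls are switched off.
Lower bounds for this number rest on theorems of non-controllability.

In all that follows, $\Omega\subset\rr^n$ $(n\ge1)$ is a bounded connected
Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. We call it
\emph{piecewise smooth} if $\Gamma$ is covered by finitely many compact subsets
of $C^\infty$ hypersurfaces. Smooth domains and parallelepipeds are examples.
We consider
\begin{equation}\label{sys}
\begin{cases}
U''-\Delta U+AU=0&\text{in }(0,+\infty)\times\Omega,\\
\pa_\nu U+BU=DH&\text{on }(0,+\infty)\times\Gamma,
\end{cases}
\end{equation}
with
\begin{equation}\label{ini}
t=0:\quad U=U_0,\quad U'=U_1 .
\end{equation}
Here $A$ and $B$ are real matrices of order $N$, $D$ is a real $N\times M$
matrix, and the control $H$ is square integrable. The components of $U$ are
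divided into $p<N$ groups, and $C_p$ is an $(N-p)\times N$ matrix whose kernel
consists of the vectors that are constant on each group. A matrix is
\emph{$C_p$-compatible} if it leaves $\Ker(C_p)$ invariant.

Our starting point is the following result of Li, Lu and Rao.

\begin{lemma}[{\cite[Theorem 5.2]{LLR}}]\label{old}
Let $\Omega$ be a parallelepiped and let $B$ be similar to a real symmetric
matrix. If $\rank(D)<N$, then system \eqref{sys} is not exactly null
controllable in the energy space at any time.
\end{lemma}

They deduced that on a parallelepiped, synchronization by $p$-groups with $N-p$
controls forces $A$ to be $C_p$-compatible. They obtained the same for $B$
under further assumptions on the block structure of the matrices
(\cite[Theorems 7.2--7.4]{LLR}). Their compactness argument requires $L^2$
Neumann data to produce solutions in $H^\alpha$ with $\alpha>2/3$, whereas the
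best exponent for general smooth domains is $2/3$ (\cite{Tataru}), and they
left the general domain as an open problem. A sequel \cite{LLR2} treats
synchronization on a general bounded domain. Its text was not available to us,
so we claim no priority for Corollary \ref{non} and Theorem \ref{compat} in the
special case of smooth domains, energy data and symmetrizable $B$.

We prove the following, with no restriction on $A$ and $B$.
\begin{enumerate}
\item If $\rank(D)<N$, then on every Lipschitz domain null controllability
fails for data in $H^s\times H^{s-1}$, for all $1\le s<2$. One cannot even
cancel the boundary values of a single uncontrolled component (Theorem
\ref{main} and Corollary \ref{non}). The statement is false for $s=2$ on every
piecewise smooth domain (Theorem \ref{sharp}).
\item On every Lipschitz domain, synchronization by $p$-groups implies
$\rank(C_pD)=N-p$. If $\rank(D)=N-p$, it also implies that both $A$ and $B$ are
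$C_p$-compatible (Theorem \ref{compat}).
\item Let $V_*$ be the largest subspace of $\Ker(C_p)$ invariant for both $A$
and $B$. For an arbitrary $D$, the condition
\begin{equation}\label{crit}
V_*+\Ran(D)=\rr^N
\end{equation}
is sufficient for synchronization on piecewise smooth domains (Theorem
\ref{suff}). It is necessary as soon as $\Gamma$ contains a smooth, nowhere
analytic piece (Theorem \ref{generic}). It is not necessary on balls (Theorem
\ref{ball}).
\end{enumerate}

The idea behind the first result is the following. The trace of a controlled
solution need not be small at high frequency $\lambda$. However, its large part
occupies only $o(\lambda^n)$ dimensions, while the initial data at this
frequency fill about $\lambda^n$ dimensions.

\begin{rem}
The spaces in \cite{LLR} consist of functions of mean zero. We do not impose
this constraint, which \eqref{sys} does not preserve in general. Our negative
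results use only initial data of mean zero, so they cover that setting too.
\end{rem}

\section{Trace estimates with Neumann boundary conditions}

Let $L$ be the Neumann realization of $-\Delta$. Let $(\phi_k)_{k\ge0}$ be a
real orthonormal basis with $L\phi_k=\lambda_k^2\phi_k$ and
$0=\lambda_0<\lambda_1\le\cdots$. Let $\HH_s$ be the associated Hilbert scale,
with norm $\|v\|_s=\|(I+L)^{s/2}v\|_{L^2(\Omega)}$, so that $\HH_s=H^s(\Omega)$
for $0\le s\le1$. We use the same notation for vector valued functions.

It is convenient to treat interior and boundary values together. With $\gamma$
the trace operator, put
$$X=L^2(\Omega)\times L^2(\Gamma)=L^2(\overline\Omega,\mu),\qquad
d\mu=dx+d\Gamma,\qquad Jv=(v,\gamma v).$$
The usual trace inequality gives
\begin{equation}\label{tr}
\|Jv\|_X^2\le c\|v\|_0\|v\|_1 .
\end{equation}
The map $J:\HH_1\to X$ has dense range, so $J^*:X\to\HH_{-1}$ is injective.

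We write $s_j(S)$ for the singular values of an operator and
$\|S\|_{\Sch_q}=(\sum_j s_j(S)^q)^{1/q}$. Recall (\cite{GK}) that
$s_j(S)\le j^{-1/q}\|S\|_{\Sch_q}$ and
\begin{equation}\label{fan}
s_{i+j-1}(S+R)\le s_i(S)+s_j(R),\qquad s_{i+j-1}(SR)\le s_i(S)s_j(R).
\end{equation}
If $Y$ is a finite dimensional Hilbert space and $S:Y\to X$ is linear, then
\begin{equation}\label{hs}
\|S\|_{\Sch_2}\le\mu(\overline\Omega)^{1/2}\|S\|_{Y\to L^\infty(\mu)}.
\end{equation}
Indeed, $\sum_i|Se_i(x)|^2\le\|S\|_{Y\to L^\infty(\mu)}^2$ almost everywhere
for an orthonormal basis $(e_i)$ of $Y$.

\begin{lemma}\label{weyl}
For $\lambda\ge2$ we have
\begin{equation}\label{sum}
\sum_{\lambda_k\le\lambda}\|J\phi_k\|_X^2\le c\lambda^n,\qquad
\sum_{\lambda_k\le\lambda}\frac{\|J\phi_k\|_X^2}{1+\lambda_k}
\le c\lambda^{n-1}\log\lambda .
\end{equation}
Moreover, there is $a\in(0,1)$ such that the space
$$Y_\lambda=\operatorname{Span}\{\phi_k:\ a\lambda<\lambda_k\le\lambda\}
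\subset\HH_0$$
satisfies $c^{-1}\lambda^n\le\dim Y_\lambda\le c\lambda^n$ for large $\lambda$.
\end{lemma}

\begin{proof}
Since $\Omega$ has the $H^1$ extension property,
$\|e^{-tL}\|_{L^2\to L^\infty}\le ct^{-n/4}$ for $0<t\le1$
(\cite[\S2.4]{Davies}). Taking $t=\lambda^{-2}$, we get
$\|v\|_{L^\infty}\le c\lambda^{n/2}\|v\|_0$ on the span of the $\phi_k$ with
$\lambda_k\le\lambda$. The trace of $v$ obeys the same bound, so \eqref{hs}
gives the first estimate. The second follows by dyadic summation.

As $\|J\phi_k\|_X\ge1$, the number of $\lambda_k\le\lambda$ is at most
$c\lambda^n$. For large $\lambda$ it is at least $c^{-1}\lambda^n$, by min-max
comparison with the Dirichlet problem on a cube inside $\Omega$. It remains to
take $a$ small.
\end{proof}

Now let $G\in L^2_{loc}([0,+\infty);X)$ and consider
\begin{equation}\label{neu}
u''+Lu=J^*G,\qquad (u,u')(0)\in\HH_1\times\HH_0 .
\end{equation}
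Duhamel's formula gives a unique solution in
$C^0([0,+\infty);\HH_0)\cap C^1([0,+\infty);\HH_{-1})$. Integrating the
equation, we see that $\widetilde u(t)=\int_0^tu$ is continuous with values in
$\HH_1$. We define $Ju=(u,\gamma u)$ as the time derivative of $J\widetilde u$.

\begin{lemma}\label{neumann}
We have $Ju\in L^2_{loc}([0,+\infty);X)$. For zero initial data, $\rho\ge1$ and
$0<T\le+\infty$,
\begin{equation}\label{small}
\|e^{-\rho t}Ju\|_{L^2(0,T;X)}\le c\rho^{-1}\|e^{-\rho t}G\|_{L^2(0,T;X)},
\end{equation}
where $c$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
The initial data contribute a function continuous in $\HH_1$, so only
\eqref{small} needs proof. By causality we may take $T=+\infty$. For
$\re\zeta=\rho$ put $[v]_\zeta^2=|\zeta|^2\|v\|_0^2+\|\nabla v\|_0^2$. By a
direct computation and by \eqref{tr},
\begin{equation}\label{coer}
\re\big(\bar\zeta\langle(\zeta^2+L)v,v\rangle\big)=\rho[v]_\zeta^2,\qquad
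|\zeta|\,\|Jv\|_X^2\le c[v]_\zeta^2 .
\end{equation}
The Laplace transforms satisfy $(\zeta^2+L)\widehat u=J^*\widehat G$. Hence
$\rho\|J\widehat u\|_X^2\le c\|\widehat G\|_X\|J\widehat u\|_X$, and
Plancherel's theorem gives \eqref{small}.
\end{proof}

\section{Well-posedness with coupled Robin boundary conditions}

\begin{defn}
A weak solution of \eqref{sys}--\eqref{ini} is a solution $U$ of a problem
\eqref{neu} with the data \eqref{ini}, for which
\begin{equation}\label{G}
G=(-AU,\ DH-B\gamma U).
\end{equation}
\end{defn}

\begin{thm}\label{wp}
For any $(U_0,U_1)\in\HH_1\times\HH_0$ and
$H\in L^2_{loc}([0,+\infty);L^2(\Gamma))$ there is a unique weak solution, and
for every $T>0$
\begin{equation}\label{apriori}
\|JU\|_{L^2(0,T;X)}\le
c_T\big(\|U_0\|_1+\|U_1\|_0+\|H\|_{L^2((0,T)\times\Gamma)}\big).
\end{equation}
If $H$ has compact support, then $e^{-\rho t}JU\in L^2(0,+\infty;X)$ for large
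$\rho$.
\end{thm}

\begin{proof}
Equations \eqref{neu} and \eqref{G} form an affine fixed point problem for
$JU$. By \eqref{small}, its linear part has norm at most $1/2$ in
$e^{\rho t}L^2(0,T;X)$ when $\rho$ is large, uniformly in $T\le+\infty$. All
the assertions follow.
\end{proof}

\begin{rem}
No symmetry of $B$ is needed. When $B$ is similar to a symmetric matrix,
testing against solutions of the adjoint system gives the transposition
identity by which solutions are defined in \cite{LLR}.
\end{rem}

\section{Exact and non-exact boundary controllability}

\begin{defn}
System \eqref{sys} is exactly null controllable in a space of initial data if
there is $T>0$ such that, for all data in this space, some control
$H\in L^2((0,T)\times\Gamma)$ gives $U(T)=U'(T)=0$.
\end{defn}

Both the positive and the negative result use the following construction of
Russell (\cite{Russell}).

\begin{lemma}\label{russell}
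Let $O\subset\rr^n$ be a bounded Lipschitz domain. There are $T_0>0$ and a
bounded linear extension operator from $H^1(O)\times L^2(O)$ to
$H^1(\rr^n)\times L^2(\rr^n)$ such that the solution of $y''=\Delta y$ in
$\rr\times\rr^n$ with the extended data satisfies $y(T_0)=y'(T_0)=0$ in $O$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be a bounded extension operator with supports in a fixed ball.
If $n=1$, arrange that the extended velocity has integral zero. Let $W(t)$ be
the free wave group and $K_\pm g=(W(\pm T_0)\mathcal Eg)|_O$. For odd $n$,
$K_\pm=0$ when $T_0$ is large. For even $n$, the fundamental solution inside
the light cone is $c_n(t^2-|x|^2)^{-(n-1)/2}$, so $\|K_\pm\|\to0$ as
$T_0\to+\infty$. Fix $T_0$ with $\|K_\pm\|<1$. Given the data $f$, put
$g=(I-K_-K_+)^{-1}f$. Then $\mathcal Eg-W(-T_0)\mathcal EK_+g$ is the required
extension.
\end{proof}

\subsection{Exact boundary controllability}

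The next theorem is of a classical kind. We include it in order to dispense
with the multiplier condition of \cite[Theorem 5.1]{LLR}. The combination of
Russell's method with Tataru's trace theorem is known; see for instance
\cite{BSR}.

\begin{thm}\label{control}
Let $\Omega$ be piecewise smooth and $\rank(D)=N$. Then system \eqref{sys} is
exactly null controllable in $\HH_1\times\HH_0$ at some time $T_0$. The
controlled trajectory $(U,U')\in C^0([0,T_0];\HH_1\times\HH_0)$ can be chosen
to depend linearly and continuously on the data.
\end{thm}

\begin{proof}
Take a cube $O=(-R,R)^n\supset\overline\Omega$. We remove $A$ by a
transformation operator (\cite[Chapter 1]{Marchenko}) in the variable $x_1$:
$$(\mathcal Tf)(x)=f(x)+\int_{-x_1}^{x_1}F(x_1,r)f(r,x_2,\dots,x_n)\,dr,$$
$$F(x_1,r)=\frac12\sum_{k\ge0}\frac{A^{k+1}}{(k+1)!\,k!}
\Big(\frac{x_1+r}2\Big)^{k+1}\Big(\frac{x_1-r}2\Big)^k .$$
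We have $F_{x_1x_1}-F_{rr}=AF$, $F(x_1,x_1)=x_1A/2$ and $F(x_1,-x_1)=0$.
Integration by parts therefore gives $(\Delta-A)\mathcal T=\mathcal T\Delta$.
Since $\mathcal T-I$ is a Volterra operator with smooth kernel, $\mathcal T$ is
an automorphism of $L^2(O)$ and of $H^1(O)$.

Extend the data to $O$, apply $\mathcal T^{-1}$, let $y$ be given componentwise
by Lemma \ref{russell}, and set $U=\mathcal Ty$. This is a finite energy
solution of $U''-\Delta U+AU=0$ in $\rr\times O$. It has the given data in
$\Omega$ and is at rest at the time $T_0$.

By \cite[Theorem 2]{Tataru}, if $u\in H^1_{loc}$ and
$u''-\Delta u\in L^2_{loc}$ near a smooth time-like hypersurface, then the
normal derivative of $u$ on that hypersurface is in $L^2_{loc}$. Thus
$\pa_\nu U\in L^2((0,T_0)\times\Gamma)$, and we can solve $DH=\pa_\nu U+BU$ for
$H$. Green's formula, applied after mollification in time, shows that $U$ is
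the weak solution for this control.
\end{proof}

\subsection{Non-exact boundary controllability}

We first construct test functions whose traces are bounded on average.

\begin{lemma}\label{test}
For each $T>0$ there is $T_1>T$ with the following property. For all large
$\lambda$ there is a linear map $\eta\mapsto z$ from $Y_\lambda$ to
$C^\infty(\rr;\HH_1)$ such that $z''=\Delta z$ in $\rr\times\Omega$,
$$z(t)=\cos(t\sqrt L)\eta\quad(t\le T),\qquad z(t)=0\quad(t\ge T_1),$$
and the operators $Z_m:Y_\lambda\to L^2(0,T_1;X)$ given by
$Z_m\eta=J(-\pa_t^2)^mz$ satisfy
\begin{equation}\label{Z}
\|Z_m\|_{\Sch_2}\le c_m\lambda^{2m+n/2},\qquad m=0,1,2,\dots,
\end{equation}
with $c_m$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Take an even $\chi_0\in C_c^\infty(-1,1)$, nonnegative and of integral one. Put
$\chi=-\chi_0''$ and $b(\tau)=\int\chi(t)\cos(\tau t)\,dt$. Then $b$ is a
Schwartz function, $b(\tau)=O(\tau^2)$ at zero, and $b\ge a^2\cos1$ on $[a,1]$.

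Let $T_0$ be given by Lemma \ref{russell} for $O=\Omega$. Put $t_1=T+1$,
$t_2=t_1+T_0$ and $T_1=t_2+1$. For $t\le t_1$ define
$$y(t)=\cos(t\sqrt L)\,b(\sqrt L/\lambda)^{-1}\eta .$$
Continue $y$ on $[t_1,t_2]$ by the free wave of Lemma \ref{russell}, and by
zero afterwards. Then $y''=\Delta y$ in $\rr\times\Omega$ and
$\|y(t)\|_1+\|y'(t)\|_0\le c\lambda\|\eta\|_0$ for all $t$. Let $z$ be the time
convolution of $y$ with $\lambda\chi(\lambda t)$. Only \eqref{Z} remains to be
checked. The square of the $\Sch_2$ norm is additive over time intervals, and
$z=0$ for $t\ge t_2+1/\lambda$, so there are three regions to consider.

For $0\le t\le t_1-1/\lambda$ we have $z=\cos(t\sqrt L)\eta$, and the bound
follows from \eqref{sum}.

For $t_1+1/\lambda\le t\le t_2-1/\lambda$, the function $(-\pa_t^2)^mz(t)$ is
obtained from the free wave $y(t)$ on $\rr^n$ by the Fourier multiplier
$|\xi|^{2m}b(|\xi|/\lambda)$. By the Cauchy--Schwarz inequality its supremum is
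at most
$$c\,\big\||\xi|^{2m-1}b(|\xi|/\lambda)\big\|_{L^2(\rr^n)}
\|\nabla y(t)\|_{L^2(\rr^n)}\le c_m\lambda^{2m+n/2}\|\eta\|_0,$$
and we apply \eqref{hs}.

The remaining times form a set of measure at most $4/\lambda$. We have
$\|\pa_t^{2m}z\|_1\le c_m\lambda^{2m+1}\|\eta\|_0$. Moving one derivative from
$\chi=-\chi_0''$ onto $y$, we also have
$\|\pa_t^{2m}z\|_0\le c_m\lambda^{2m}\|\eta\|_0$. By \eqref{tr}, the
contribution to $\|Z_m\|_{\Sch_2}^2$ is at most
$c_m\lambda^{-1}\lambda^{4m+1}\dim Y_\lambda\le c_m\lambda^{4m+n}$.
\end{proof}

We come to the main theorem. Put
$\Theta_\sigma=\{\theta\in H^\sigma(\Omega):\int_\Omega\theta\,dx=0\}$.

\begin{thm}\label{main}
Let $\Omega$ be a bounded Lipschitz domain, let $0\le\sigma<1$, and let
$E\in\rr^N$ be a unit vector with $D^TE=0$. For all $\theta$ outside a meagre
subset of $\Theta_\sigma$, there exist no $T>0$ and
$H\in L^2_{loc}([0,+\infty);L^2(\Gamma))$ for which the solution of \eqref{sys}
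with the data $(0,\theta E)$ satisfies
\begin{equation}\label{vanish}
(E,\gamma U)=0\quad\text{on }(T,+\infty)\times\Gamma .
\end{equation}
\end{thm}

\begin{proof}
It suffices to treat each integer $T$ separately. Let $T_1$ be given by Lemma
\ref{test}, and write $\mathcal X=L^2(0,T_1;X)$. By \eqref{apriori}, the pairs
$(\theta,H)\in\Theta_\sigma\times L^2((0,T_1)\times\Gamma)$ for which
$(E,\gamma U)=0$ on $(T,T_1)\times\Gamma$ form a closed subspace. Suppose that
its projection to $\Theta_\sigma$ is not meagre. By the open mapping theorem
the projection is onto, and it has a bounded linear right inverse because the
spaces are Hilbert spaces.

We choose $H$ by this right inverse and extend it by zero. Then $U$, and $G$
given by \eqref{G}, depend linearly on $\theta$, and
\begin{equation}\label{cost}
\|JU\|_{\mathcal X}+\|G\|_{\mathcal X}\le c\lambda^\sigma\|\theta\|_0,
\qquad\theta\in Y_\lambda .
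\end{equation}
All constants below are independent of $\lambda$.

\emph{Step 1. A duality identity.} Put $\mathcal M(f,g)=((E,Af),(E,Bg))$ and
$\widetilde w(t)=\int_0^t(E,U)$. Since $D^TE=0$,
$$\widetilde w''+L\widetilde w=\theta-J^*\int_0^t\mathcal MJU,\qquad
\widetilde w(0)=\widetilde w'(0)=0 .$$
Let $\eta\in Y_\lambda$, let $z$ be its test function, and put
$r=z''+Lz\in C^\infty(\rr;\HH_{-1})$. Pairing the equation with $z'$ and
integrating by parts, we get
$$\int_0^{T_1}\langle r',\widetilde w\rangle\,dt
=-(\theta,\eta)_{\HH_0}+(\mathcal MJU,Jz)_{\mathcal X}.$$
Now $r$ vanishes outside $(T,T_1)$, and each $r(t)$ annihilates
$H^1_0(\Omega)$. By assumption,
$\widetilde w(t)-\widetilde w(T)\in H^1_0(\Omega)$ for $T\le t\le T_1$. The
left side is therefore $\int_T^{T_1}\langle r'(t),\widetilde w(T)\rangle dt=0$.
Thus
\begin{equation}\label{id}
(\theta,\eta)_{\HH_0}=(\mathcal MJU,Z_0\eta)_{\mathcal X},
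\qquad\theta,\eta\in Y_\lambda .
\end{equation}

Since $\sigma<1$, we can fix $\varepsilon>0$ and $q>1$ such that
\begin{equation}\label{expo}
\sigma+(1+\varepsilon)(n-1)-n/q<0 .
\end{equation}
Let $\Lambda=\lambda^{1+\varepsilon}$, let $P$ be the spectral projection on
the modes $\lambda_k\le\Lambda$, and let $Q=I-P$.

\emph{Step 2. The low modes.} Define $K:Y_\lambda\to\mathcal X$ by
$K\theta=JPU$. With $S_k(t)=\sin(\lambda_kt)/\lambda_k$ and $S_0(t)=t$,
$$K\theta(t)=\sum_{\lambda_k\le\Lambda}\Big[(\theta,\phi_k)S_k(t)E
+\int_0^tS_k(t-\tau)(G(\tau),J\phi_k)_X\,d\tau\Big]J\phi_k .$$
The operator $\mathcal I:f\mapsto\int_0^tf$ on $L^2(0,T_1)$ has singular values
$O(1/j)$, so it belongs to $\Sch_q$. Convolution with $S_0$ is $\mathcal I^2$.
For $k\ge1$, convolution with $S_k$ is
$$(2i\lambda_k)^{-1}\big(e^{i\lambda_kt}\,\mathcal I\,e^{-i\lambda_kt}
-e^{-i\lambda_kt}\,\mathcal I\,e^{i\lambda_kt}\big).$$
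Its $\Sch_q$ norm is thus at most $c/(1+\lambda_k)$. The first term in the
bracket is an operator of rank one in $\theta$, with the same bound. By
\eqref{cost}, \eqref{sum} and the triangle inequality,
\begin{equation}\label{K}
\|K\|_{\Sch_q}\le c\lambda^\sigma\sum_{\lambda_k\le\Lambda}
\frac{\|J\phi_k\|_X^2}{1+\lambda_k}
\le c\lambda^\sigma\Lambda^{n-1}\log\Lambda .
\end{equation}

\emph{Step 3. The high modes.} The initial data of $QU$ vanish. Extending by
zero for $t<0$, we have $(QU)''+LQU=QJ^*G$ on $\rr$, where $QU$ is a
distribution with values in $\HH_1$. Iterating this equation $\ell$ times gives
\begin{equation}\label{iter}
JQU=\sum_{m=0}^{\ell}(-\pa_t^2)^mR_m\theta,
\end{equation}
where $R_m\theta=JL^{-m-1}QJ^*G$ for $m<\ell$, and $R_\ell\theta=JL^{-\ell}QU$.
By \eqref{tr}, $\|JL^{-1/2}Q\|_{\HH_0\to X}\le c\Lambda^{-1/2}$. As operators
from $Y_\lambda$ to $\mathcal X$, the $R_m$ therefore satisfy
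$$\|R_m\|\le c\lambda^\sigma\Lambda^{-2m-1}\quad(m<\ell),\qquad
\|R_\ell\|\le c\lambda^\sigma\Lambda^{-2\ell+1/2}.$$
Fix $\ell$ with $2\ell\varepsilon\ge(3+\varepsilon)/2$. Then
$\|R_m\|\le c\lambda^{\sigma-1-2m}$ for all $m\le\ell$. By \eqref{Z}, the
operator $R=\sum_{m\le\ell}Z_m^*\mathcal MR_m$ on $Y_\lambda$ satisfies
\begin{equation}\label{R}
\|R\|_{\Sch_2}\le c\lambda^{\sigma-1+n/2}.
\end{equation}

\emph{Step 4. Counting singular values.} Insert $JU=K\theta+JQU$ and
\eqref{iter} in \eqref{id}, and move the time derivatives onto $z$. No boundary
terms occur, since \eqref{iter} holds on $\rr$, its terms are supported in
$t\ge0$, and $z$ is smooth and vanishes for $t\ge T_1$. We obtain
$$I_{Y_\lambda}=Z_0^*\mathcal MK+R .$$
Take $j=\lfloor\frac13\dim Y_\lambda\rfloor\ge c^{-1}\lambda^n$. By
\eqref{fan}, \eqref{Z}, \eqref{K} and \eqref{R},
\begin{align*}
1=s_{3j-2}(I_{Y_\lambda})&\le\|\mathcal M\|\,s_j(Z_0)s_j(K)+s_j(R)\\
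&\le c\lambda^{\sigma+(1+\varepsilon)(n-1)-n/q}\log\lambda+c\lambda^{\sigma-1}.
\end{align*}
By \eqref{expo}, the right side tends to zero as $\lambda\to+\infty$. This
contradiction proves the theorem.
\end{proof}

\begin{cor}\label{non}
Let $\Omega$ be a bounded Lipschitz domain, $\rank(D)<N$ and $1\le s<2$. Then
some initial state in $\HH_s\times\HH_{s-1}$ cannot be driven to rest in any
finite time. Consequently, on a piecewise smooth domain, system \eqref{sys} is
exactly null controllable in $\HH_s\times\HH_{s-1}$ if and only if
$\rank(D)=N$.
\end{cor}

\begin{proof}
A null control, extended by zero, gives \eqref{vanish}. Apply Theorem
\ref{main} with $\sigma=s-1$, and Theorem \ref{control} for the converse.
\end{proof}

\subsection{Optimality of the loss of one derivative}

It is known that indirect control becomes possible when the components have
different levels of regularity (\cite{Alabau,DLL}). The following instance of
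this phenomenon shows that Theorem \ref{main} fails for $\sigma=1$, and
Corollary \ref{non} for $s=2$.

\begin{thm}\label{sharp}
On every piecewise smooth domain, the system with one control
$$\begin{cases}
u''-\Delta u+u=0,\quad w''-\Delta w+w+u=0&\text{in }(0,+\infty)\times\Omega,\\
\pa_\nu u=h,\quad\pa_\nu w=0&\text{on }(0,+\infty)\times\Gamma
\end{cases}$$
is exactly null controllable for $(u,u')(0)\in\HH_1\times\HH_0$ and
$(w,w')(0)\in\HH_2\times\HH_1$.
\end{thm}

\begin{proof}
Put $S=(I+L)^{1/2}$ and $\xi=w'+iSw$, so that $\xi'=iS\xi-u$. First drive $u$
to rest by Theorem \ref{control}. Since $u$ is continuous in $\HH_1$, $\xi$
stays in the complexified space $\HH_1$. We may thus assume $u(0)=u'(0)=0$.

For $\eta$ in this space, set $u=\re(e^{itS}\eta)$ on $[T_0,T_0+\tau]$. By
Theorem \ref{control} and time reversal, join this solution to the rest state
at the times $0$ and $T=2T_0+\tau$. Then
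$$e^{-iTS}\xi(T)=\xi(0)-\int_0^Te^{-itS}u\,dt
=\xi(0)-\frac\tau2\eta-\mathcal R_\tau\eta .$$
Here $\mathcal R_\tau\eta$ consists of the integrals over the two joining
intervals and of $\frac12\int_{T_0}^{T_0+\tau}e^{-2itS}\bar\eta\,dt$. Since
$S\ge I$, the real linear operator $\mathcal R_\tau$ is bounded on $\HH_1$
uniformly in $\tau$. For large $\tau$, $\frac\tau2I+\mathcal R_\tau$ is
invertible, and we can choose $\eta$ so that $\xi(T)=0$.
\end{proof}

\section{Exact boundary synchronization by $p$-groups}

\begin{defn}
System \eqref{sys} is exactly synchronizable by $p$-groups if there is $T>0$
such that, for all data in $\HH_1\times\HH_0$, some square integrable control
supported in $[0,T]$ gives $C_pU=0$ for $t\ge T$.
\end{defn}

The space $V_*$ in \eqref{crit} is the intersection of the kernels of the
matrices $C_p\Pi$, where $\Pi$ runs over all finite products of factors $A$ and
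$B$, including $I$. Let $C_*$ be a matrix of full row rank with kernel $V_*$.
There are matrices $A_*$, $B_*$ and $C$ such that
$$C_*A=A_*C_*,\qquad C_*B=B_*C_*,\qquad C_p=CC_* .$$
Hence $C_*U$ solves the \emph{reduced system}, which is \eqref{sys} with
$(A_*,B_*,C_*D)$ in place of $(A,B,D)$. By the maximality of $V_*$, no nonzero
subspace of $\Ker(C)$ is invariant for both $A_*$ and $B_*$. Reductions of this
kind are due to Li and Rao (\cite{Book}), who also used common invariant
subspaces for the approximate Robin problem (\cite{LR}).

\begin{thm}\label{suff}
Let $\Omega$ be piecewise smooth. If \eqref{crit} holds, then system
\eqref{sys} is exactly synchronizable by $p$-groups.
\end{thm}

\begin{proof}
Condition \eqref{crit} says that $C_*D$ is onto. By Theorem \ref{control} we
can drive $C_*U$ to rest. It then stays at rest with $H=0$, and so does
$C_pU=CC_*U$.
\end{proof}

\section{Necessity of the algebraic conditions}

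Both necessity theorems rest on the following consequence of Theorem
\ref{main}.

\begin{lemma}\label{principle}
Let system \eqref{sys} be exactly synchronizable by $p$-groups at the time $T$.
Let $V\subseteq\rr^N$ be a subspace such that $\gamma U\in V$ almost everywhere
on $(T,+\infty)\times\Gamma$, for every solution with $H=0$ and $C_pU=0$ for
$t>T$. Then $V+\Ran(D)=\rr^N$.
\end{lemma}

\begin{proof}
Otherwise there is a unit vector $E\in V^\perp\cap\Ker(D^T)$. For all initial
data, the synchronizing control then gives \eqref{vanish}, contrary to Theorem
\ref{main}.
\end{proof}

\subsection{Conditions of $C_p$-compatibility with $N-p$ controls}

\begin{thm}\label{compat}
Let $\Omega$ be a bounded Lipschitz domain, and let system \eqref{sys} be
exactly synchronizable by $p$-groups. Then
\begin{equation}\label{V0}
\big(\Ker(C_p)\cap\Ker(C_pA)\cap\Ker(C_pB)\big)+\Ran(D)=\rr^N .
\end{equation}
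In particular $\rank(C_pD)=N-p$. If $\rank(D)=N-p$, then both $A$ and $B$ are
$C_p$-compatible.
\end{thm}

\begin{proof}
Suppose that $H=0$ and $C_pU=0$ for $t>T$. Applying $C_p$ to the equation, we
get $J^*(C_pAU,C_pB\gamma U)=0$ for $t>T$. As $J^*$ is injective, $C_pAU=0$ and
$C_pB\gamma U=0$. Taking traces, we also have $C_p\gamma U=C_pA\gamma U=0$.
Lemma \ref{principle} gives \eqref{V0}, and applying $C_p$ to \eqref{V0} gives
the rank of $C_pD$.

If $\rank(D)=N-p$, the intersection in \eqref{V0} has dimension at least $p$,
so it equals $\Ker(C_p)$. Thus $C_pA$ and $C_pB$ vanish on $\Ker(C_p)$.
\end{proof}

\begin{rem}
Combine this with Theorem \ref{suff}. On a piecewise smooth domain, a system
with $\rank(D)=N-p$ is exactly synchronizable by $p$-groups if and only if
$\rank(C_pD)=N-p$ and both $A$ and $B$ are $C_p$-compatible.
\end{rem}

\subsection{The criterion for an arbitrary number of controls}

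In this subsection $n\ge2$, and we assume:
\begin{itemize}
\item[(NA)] $\Gamma$ contains a nonempty relatively open $C^\infty$ piece
$\Gamma_0$ which is not real analytic near any of its points.
\end{itemize}
This assumption is generic. Indeed, write a piece of a smooth boundary as the
graph of $f$. For a rational point $x$ and an integer $k$, the inequalities
$|\pa^\alpha f(x)|\le k^{|\alpha|+1}\alpha!$ for all $\alpha$ define a closed
subset of $C^\infty$ with empty interior. These countably many sets contain
every $f$ that is analytic somewhere.

\begin{thm}\label{generic}
Let $\Omega$ be a bounded Lipschitz domain satisfying {\rm(NA)}. For all $A$,
$B$ and $D$, exact synchronization by $p$-groups implies \eqref{crit}. If
$\Omega$ is also piecewise smooth, the two are equivalent, and the least
possible rank of $D$ is $N-\dim V_*$.
\end{thm}

We need two auxiliary lemmas. In both, $C$ is a real matrix such that
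\begin{equation}\label{obs}
\text{no nonzero subspace of $\Ker(C)$ is invariant for both $A$ and $B$.}
\end{equation}
We write $\mathcal Av=Lv+J^*(Av,B\gamma v)$, so that
$\mathcal A:\HH_1\to\HH_{-1}$, and we complexify the spaces.

The first lemma uses the hodograph method of Kinderlehrer and Nirenberg
(\cite{KN}), as Williams did for the Pompeiu problem (\cite{Williams}). It
relies on Morrey's theorem (\cite[Chapter 6]{Morrey}; see also
\cite[Chapter VI]{KS}), in the following form. Let a function, smooth on a
closed half ball, solve a second order system with first order boundary
conditions on the flat part, all analytic in their arguments. If the linearized
problem at the origin is elliptic and satisfies the complementing condition,
then the function is analytic up to the boundary near the origin.

\begin{lemma}\label{eigen}
Assume {\rm(NA)} and \eqref{obs}. If $\zeta\in\mathbb C$, $\Phi\in\HH_1$,
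$(\zeta^2+\mathcal A)\Phi=0$ and $C\Phi=0$, then $\Phi=0$.
\end{lemma}

\begin{proof}
By elliptic regularity $\Phi$ is smooth up to $\Gamma_0$. It satisfies
$\Delta\Phi=(A+\zeta^2)\Phi$ in $\Omega$ and $\pa_\nu\Phi+B\Phi=0$ on
$\Gamma_0$. Let
$$W=\{E\in\rr^N:\ E^T\Phi=0\text{ on }\Gamma_0\}\supseteq\Ran(C^T).$$
If $W$ is invariant for $A^T$ and $B^T$, then $W^\perp=\{0\}$ by \eqref{obs}.
In that case $\Phi$ has zero Cauchy data on $\Gamma_0$. Its extension by zero
across $\Gamma_0$ solves the same elliptic system and is thus analytic, so
$\Phi=0$. It remains to exclude two cases.

\emph{Case 1: $E\in W$ and $B^TE\notin W$ for some $E$.} Place the origin at a
point of $\Gamma_0$ where $E^TB\Phi\ne0$, with the $x_n$-axis along the inward
normal. Multiply $\Phi$ by a constant so that $E^TB\Phi(0)=1$. Put
$v=\re E^T\Phi$ and $q=\re E^TB\Phi$. On $\Gamma_0$ we have $v=0$ and
$\nabla v=-q\nu$.

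\emph{Case 2: $B^TW\subseteq W$, but $E\in W$ and $A^TE\notin W$ for some $E$.}
Arrange in the same way that $E^TA\Phi(0)=1$. Put $w=\re E^T\Phi$ and
$q=\re E^TA\Phi$. On $\Gamma_0$ we have $w=0$, $\nabla w=0$ and $\Delta w=q$,
so the Hessian of $w$ is $q\,\nu\otimes\nu$. Hence $v=\pa_{x_n}w$ satisfies
$v=0$ and $\nabla v=q\nu_n\nu$ on $\Gamma_0$.

In both cases $q(0)=1$ and $\nabla v(0)=(0,\dots,0,1)$, and $\Delta v$ is a
real linear function of $(\Phi,\nabla\Phi)$. On $\Gamma_0$ near the origin,
\begin{equation}\label{fb}
\nu=-\nabla v/|\nabla v|,\qquad|\nabla v|=q|\nu_n|^\delta,
\end{equation}
with $\delta=0$ in Case 1 and $\delta=1$ in Case 2.

Take $y=(x_1,\dots,x_{n-1},v(x))$ as coordinates, so that $\Omega$ becomes
$y_n>0$ locally. The new unknowns are $\psi(y)=x_n$ and the real and imaginary
parts of $\Psi(y)=\Phi(x)$. We have $\nabla_xv=(-\nabla'\psi,1)/\pa_n\psi$. So
the coefficients $g^{ij}=\nabla_xy_i\cdot\nabla_xy_j$ are analytic functions of
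$\nabla\psi$, equal to $\delta_{ij}$ at the origin. Applying
$\Delta_x=\sum g^{ij}\pa_i\pa_j+(\Delta_xv)\pa_n$ to $x_n$ and to $\Phi$, we get
\begin{align*}
\sum g^{ij}\pa_i\pa_j\psi+(\Delta_xv)\,\pa_n\psi&=0,\\
\sum g^{ij}\pa_i\pa_j\Psi+(\Delta_xv)\,\pa_n\Psi&=(A+\zeta^2)\Psi,
\end{align*}
where $\Delta_xv$ is a real analytic function of
$(\Psi,\nabla\Psi,\nabla\psi)$. On $y_n=0$, \eqref{fb} and the Robin condition
become
$$q\,\pa_n\psi=(1+|\nabla'\psi|^2)^{(1+\delta)/2},\qquad
\sum g^{nj}\pa_j\Psi=(g^{nn})^{1/2}B\Psi,$$
where $q$ is real linear in $\Psi$.

The principal part of the linearized system at the origin is
$\Delta\dot\psi=0$, $\Delta\dot\Psi=0$. The principal boundary conditions are
$\pa_n\dot\psi=0$ and $\pa_n\dot\Psi+l(\nabla\dot\psi)=0$, with $l$ linear. For
a solution $(c_1,c_2)e^{i\xi'\cdot y'-|\xi'|y_n}$ with $\xi'\ne0$, they give
first $c_1=0$ and then $c_2=0$. This is the complementing condition. By
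Morrey's theorem $\psi$ is analytic. Hence $\Gamma_0$, which is the graph
$x_n=\psi(x',0)$, is analytic near the origin, contrary to (NA).
\end{proof}

The second lemma follows the pattern of Keldysh's completeness theorem
(\cite{GK}).

\begin{lemma}\label{uc}
Assume {\rm(NA)} and \eqref{obs}. If a weak solution satisfies $H=0$ and $CU=0$
for $t>T$, then $U=0$ for $t>T$.
\end{lemma}

\begin{proof}
By \eqref{coer},
$\re(\bar\zeta\langle(\zeta^2+\mathcal A)v,v\rangle)\ge(\re\zeta-c)[v]_\zeta^2$
for $\re\zeta\ge1$. The Lax--Milgram theorem and the symmetry
$\zeta\mapsto-\zeta$ give $\rho_0\ge1$ such that
\begin{equation}\label{res}
\|(\zeta^2+\mathcal A)^{-1}\|_{\HH_{-1}\to\HH_1}\le|\zeta|,
\qquad|\re\zeta|\ge\rho_0 .
\end{equation}
By Lemma \ref{weyl}, the operator $\mathcal K=(\rho_0^2+\mathcal A)^{-1}$ on
$\HH_{-1}$ belongs to $\Sch_m$ for any integer $m>n/2$. Therefore the
regularized determinant $d(\omega)=\det_m(I+\omega\mathcal K)$ and the function
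$d(\omega)(I+\omega\mathcal K)^{-1}$ are entire of finite order
(\cite[\S XI.9]{DS}). Moreover,
$$(\zeta^2+\mathcal A)^{-1}
=\mathcal K\big(I+(\zeta^2-\rho_0^2)\mathcal K\big)^{-1}.$$
Hence the Laplace transform of $U(T+\cdot)$,
$$\widehat U(\zeta)=(\zeta^2+\mathcal A)^{-1}\big(\zeta U(T)+U'(T)\big),$$
extends to $\mathbb C$, with values in $\HH_1$, as a quotient of entire
functions of finite order. By analytic continuation, $C\widehat U\equiv0$.

At a pole $\zeta$, the leading Laurent coefficient $\Phi$ would satisfy
$(\zeta^2+\mathcal A)\Phi=0$ and $C\Phi=0$. By Lemma \ref{eigen} there is no
pole. So for each $f\in\HH_0$, the function $(\widehat U(\zeta),f)$ is entire
of finite order. By \eqref{res} it is $O(1+|\zeta|^2)$ outside a strip, and
then also inside the strip by the Phragm\'en--Lindel\"of theorem. It is thus a
polynomial. Being a Laplace transform, it tends to zero as $\zeta\to+\infty$,
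so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The reduced system satisfies \eqref{obs}. If $H=0$ and $C_pU=0$ for $t>T$, then
Lemma \ref{uc}, applied to $C_*U$, gives $C_*U=0$ for $t>T$. Lemma
\ref{principle} with $V=V_*$ yields \eqref{crit}. The other assertions follow
from Theorem \ref{suff}.
\end{proof}

\subsection{Failure of the criterion on balls}

\begin{thm}\label{ball}
Let $\Omega$ be the unit ball of $\rr^n$. Suppose that $p=3$ and $n\ge1$, or
that $p=2$ and $n=1$. For every $N>p$ there are matrices $A$, $B$, $D$, with
$B$ similar to a real symmetric matrix, such that $V_*=\{0\}$,
$\rank(D)=N-1$, and system \eqref{sys} is exactly synchronizable by $p$-groups.
\end{thm}

\begin{proof}
Choose the $\phi_k$ as products of a radial function and a spherical harmonic
with eigenvalue $\mu_k$. If $n=1$, they are even or odd and $\mu_k=0$. We have
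$\lambda_k^2\ge\mu_k\int_\Omega\phi_k^2|x|^{-2}dx\ge\mu_k$ whenever $\mu_k>0$.
Put $w_0=(|x|^2-1)\phi_0/(2n)$, $\kappa_0=1/n$, and
$$w_k=-\frac{x\cdot\nabla\phi_k}{2\lambda_k^2},\qquad
\kappa_k=\frac12\Big(1-\frac{\mu_k}{\lambda_k^2}\Big)\in\Big[0,\frac12\Big],
\qquad k\ge1 .$$
The identity $\Delta(x\cdot\nabla\phi)=x\cdot\nabla\Delta\phi+2\Delta\phi$ and
the radial equation at $|x|=1$ give
\begin{equation}\label{wk}
(\Delta+\lambda_k^2)w_k=\phi_k\ \text{ in }\Omega,\qquad
w_k=0,\quad\pa_\nu w_k=\kappa_k\phi_k\ \text{ on }\Gamma .
\end{equation}
By the $H^2$ regularity of the Neumann problem, $\mathcal W\phi_k=w_k$ defines
a bounded operator from $\HH_0$ to $H^1_0(\Omega)$. The operator defined by
$\mathcal V\phi_k=-\kappa_k\phi_k$ is bounded on every $\HH_s$. Fix a unit
vector $f\in\rr^{N-p}$.

\emph{The case $p=3$.} Complete $z=C_pU$ to linear coordinates $(z,w,v,u)$ of
$\rr^N$. Consider the following equations in $\Omega$ and conditions on
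$\Gamma$:
$$\begin{cases}
z''-\Delta z=0,&\pa_\nu z+2z+wf=h,\\
w''-\Delta w+u=0,\quad&\pa_\nu w+w+v=h_1,\\
v''-\Delta v=0,&\pa_\nu v=h_2,\\
u''-\Delta u=0,&\pa_\nu u=0 .
\end{cases}$$
The matrix $B$ is diagonalizable, with eigenvalues $2,1,0$, and $\rank(D)=N-1$.
On $V_*$ we have $z=0$. Invariance for $B$ gives $w=0$ and then $v=0$, and
invariance for $A$ gives $u=0$. So $V_*=\{0\}$.

For given data, $u$ is a Neumann wave of finite energy which does not depend on
the controls. By \eqref{wk} and eigenfunction expansion,
$\overline U=(0,\mathcal Wu,\mathcal Vu,u)$ is a finite energy solution with
zero controls. The last component of $U-\overline U$ vanishes, and the others
solve a system of $N-1$ equations with $N-1$ controls. By Theorem
\ref{control} we can achieve $U=\overline U$, and hence $z=0$, for $t\ge T_0$.

\emph{The case $p=2$, $n=1$.} In coordinates $(z,w,u)$ with $z=C_pU$, consider
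$$\begin{cases}
z''-z_{xx}=0,&\pa_\nu z+2z+wf=h,\\
w''-w_{xx}+u=0,&\pa_\nu w+w-u/2=h_1,\\
u''-u_{xx}+(f,z)=0,\quad&\pa_\nu u=0 .
\end{cases}$$
Again $B$ is diagonalizable, $\rank(D)=N-1$ and $V_*=\{0\}$. The controls allow
us to prescribe $\pa_\nu z$ and $\pa_\nu w$ freely. In the first two stages
below we take $\pa_\nu w=0$, so that all energies stay finite.

First drive $z$ to rest. Afterwards $\int_\Omega u\,dx$ is an affine function
of $t$. Next send a pulse $z=g(t-x)f$, with $g\in C_c^\infty$ supported in a
fixed later interval. Once the pulse has passed, $\int_\Omega u\,dx$ has
changed by $-2\int(t-\tau)g(\tau)\,d\tau$, which is an arbitrary affine
function. We can thus arrange that $z=0$ and that $u$ is a Neumann wave of mean
zero. Since $\kappa_k=1/2$ for $k\ge1$, $(0,\mathcal Wu,u)$ is then a solution
with zero controls. Finally, drive $w-\mathcal Wu$ to rest by $h_1$, while
$h=wf$ keeps $z=0$. From then on $w=0$ on $\Gamma$, so both controls vanish.
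\end{proof}

\begin{rem}
The second example shows that the compatibility of $B$ in Theorem \ref{compat}
can fail with a single additional control. The first, together with Theorem
\ref{generic}, shows that for $n\ge2$ the least number of controls depends on
the domain. It is at most $N-1$ on the ball, and it equals $N$ on arbitrarily
small smooth perturbations of the ball satisfying {\rm(NA)}. Hence no condition
on the matrices alone characterizes exact synchronization on all smooth
domains. We have not determined on which analytic domains \eqref{crit} is
necessary, nor whether its necessity can fail for $n\ge2$ and $\rank(D)=N-p+1$.
\end{rem}

\end{document}
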